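\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Orbifold Chern classes by double counting]
{Generating Functions of Orbifold Chern Classes:\\ A Proof by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a possibly singular variety $X$, and let $G_n$ be the wreath product of $G$ and $S_n$. Ohmoto's Dey--Wohlfahrt type formula expresses the generating function of the orbifold Chern classes of $(X^n,G_n)$, associated to a group $A$, as an exponential. We prove this formula, under the original hypotheses, by one double count. A representation $A\to G_n$ is an action of $A\times G$ on a finite set, and we mark a point in each orbit. The count gives the terms of the exponential series directly, and it treats symmetric groups and wreath products at once.
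\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a complex algebraic variety $X$. Each group $A$ with $\Hom(A,G)$ finite gives an {\it orbifold Euler characteristic}
$$
\frac{1}{|G|}\sum_{\rho\in\Hom(A,G)}\chi(X^{\rho(A)}),
$$
where $X^{\rho(A)}$ is the locus fixed by the image of $\rho$. For $A=\Z$ this number is $\chi(X/G)$, and for $A=\Z^2$ it is the Euler number of string theory \cite{HH}. The case $A=\Z^m$ was studied by Bryan--Fulman \cite{BF}, and the general case by Tamanoi \cite{Ta}. Replacing $\chi$ by the Chern--Schwartz--MacPherson class, Ohmoto \cite{O1,O2} lifted these numbers to equivariant homology classes $C^G_*(\one^{(A)}_{X/G})$, the {\it orbifold Chern classes}. We recall them in \S 2.

For the symmetric products $S^nX=X^n/S_n$, the model result is Macdonald's formula \cite{M}
\begin{equation}\label{Macdonald}
\sum_{n=0}^\infty\chi(S^nX)z^n=(1-z)^{-\chi(X)}.
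\end{equation}
Ohmoto extended it to orbifold Chern classes. Write $\Omega_A$ for the set of subgroups of finite index in $A$, and $j_r(A)$ for the number of those of index $r$. In the statements below, coefficients are rational, $(zD)^r$ stands for $z^rD^r$ where $D^r$ is the averaged pushforward by the diagonal $X\to X^r$, and the exponential is taken for the averaged cross product $\odot$ (see \S 3).

\begin{thm}[{\cite[Thm.~1.1]{O2}}]\label{DW}
If all $j_r(A)$ are finite, then
$$
\sum_{n=0}^\infty C^{S_n}_*(\one^{(A)}_{X^n/S_n})z^n
=\exp\Bigl(\sum_{B\in\Omega_A}\frac{(zD)^{|A:B|}}{|A:B|}\,C_*(\one_X)\Bigr).
$$
\end{thm}

This is the case $G=\{e\}$ of the next theorem, in which $G_n=G^n\rtimes S_n$ is the wreath product.

\begin{thm}[{\cite[Thm.~1.2]{O2}}]\label{DWG}
If all $j_r(A)$ are finite and $\Hom(B,G)$ is finite for every $B\in\Omega_A$, then
$$
\sum_{n=0}^\infty C^{G_n}_*(\one^{(A)}_{X^n/G_n})z^n
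=\exp\Bigl(\sum_{B\in\Omega_A}\frac{(zD)^{|A:B|}}{|A:B|}\,C^G_*(\one^{(B)}_{X/G})\Bigr).
$$
\end{thm}

For $X=pt$ these are the formulae of Dey and Wohlfahrt \cite{Dey,W} and of M\"uller \cite{Mu}, respectively.

Our purpose is a short proof of Theorem \ref{DWG}. A representation $A\to G_n$ is an action of $\Gamma=A\times G$ on the free $G$-set $E=G\times\{1,\dots,n\}$. Order its orbits and mark a point in each. The result amounts to a sequence of stabilizers $K_1,\dots,K_k$ together with an arbitrary $G$-isomorphism $\coprod\Gamma/K_i\to E$. This accounts for every part of the formula. Forgetting the order gives the factor $1/k!$ of the exponential series. Forgetting a marked point gives a factor $1/(|A:B|\,|G|)$. Summing over the $G$-isomorphisms gives the average over $G_n$ that defines $\odot$ and $D^r$. The details are in \S 4. We assume no enumerative formula, not even the case $X=pt$.

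Let us compare this with earlier work. The proof in \cite{O2} sorts representations by cycle type, counts the transitive permutation representations, parametrizes their lifts to wreath products of point stabilizers, and matches the outcome with an expansion of the exponential by cycle types. One bijection replaces these four steps here. Maxim--Sch\"urmann \cite{MS} reprove Theorem \ref{DW} from a generating series for delocalized equivariant theories; they do not treat wreath products. For Euler characteristics, Theorem \ref{DWG} is due to Tamanoi \cite{Ta}, who classifies equivariant principal bundles over finite sets and computes their automorphism groups. Farsi--Seaton \cite{FS} recover that case with the decomposable functors of Dress--M\"uller. For $X=pt$ there are categorical treatments by Yoshida \cite{Y} and Takegahara \cite{Tk}.

The ingredients of our argument are known. The description of $G_n$-representations and their fixed points by free $G$-sets is that of \cite{Ta}. The passage from pointed transitive actions to subgroups goes back at least to M.~Hall \cite{Hall}, and graphs of homomorphisms as stabilizers are familiar from the theory of bisets \cite{Bouc}. Ordering the components and dividing by $k!$ is the usual device behind the exponential formula \cite[\S 5.1]{Sta}. What we add is to perform these operations together on $E$, carrying the fixed loci along. Then the transitive representations need not be counted, and no isomorphism classes or centralizers appear.

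\section{Review on equivariant Chern classes}

\subsection{Natural transformation}\label{natural}
For a variety $Y$, let $\F(Y)$ be the space of $\Q$-valued constructible functions. It is spanned by the characteristic functions $\one_Z$ of closed algebraic subsets $Z$. Let $H_*(Y)$ be the rational Borel--Moore homology in even degrees. MacPherson's transformation $C_*:\F(Y)\to H_*(Y)$ is a linear map with $C_*(\one_Y)=c(TY)\frown[Y]$ for smooth $Y$. We use two of its properties.

\begin{enumerate}
\item[(i)] {\it Pushforward} \cite{Mac}: $C_*f_*=f_*C_*$ for every proper morphism $f$. We need only closed embeddings, for which $f_*\one_Z=\one_{f(Z)}$.
\item[(ii)] {\it Cross product} \cite{Kw}: $C_*(\alpha\times\beta)=C_*(\alpha)\times C_*(\beta)$, where $(\alpha\times\beta)(x,y)=\alpha(x)\beta(y)$.
\end{enumerate}

As in \cite{O1,O2}, a $G$-variety $Y$ is assumed to embed equivariantly as a closed subvariety of a smooth one. The equivariant transformation $C^G_*:\F(Y)^G\to H^G_*(Y)$ of \cite{O1} takes values in the equivariant homology of Edidin--Graham \cite{EG}. For finite groups and rational coefficients it reduces to $C_*$, as is also noted in \cite[\S 1.1]{MS}.

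\begin{enumerate}
\item[(iii)] {\it Finite groups}: restriction to a fibre of the Borel construction is an isomorphism $H^G_*(Y)\simeq H_*(Y)^G$ (by transfer), and it sends $C^G_*(\alpha)$ to $C_*(\alpha)$ \cite[\S 5]{O1}.
\end{enumerate}

We make this identification throughout, for $G$ and for all $G_n$.

\subsection{Canonical Chern classes}
When $\Hom(A,G)$ is finite, the {\it canonical constructible function} of the $G$-variety $X$ is
$$
\one^{(A)}_{X/G}=\frac1{|G|}\sum_{\rho\in\Hom(A,G)}\one_{X^{\rho(A)}}.
$$
Conjugating $\rho$ by $g$ moves its fixed locus by $g$, so this function is $G$-invariant. Its image under $C^G_*$ is the orbifold Chern class associated to $A$.

\section{Symmetric products}

\subsection{Formal power series and diagonal operators}
An element $w=(g_1,\dots,g_n,\sigma)$ of $G_n$ acts on $X^n$ by
\begin{equation}\label{action}
w(x_1,\dots,x_n)=(g_1x_{\sigma^{-1}(1)},\dots,g_nx_{\sigma^{-1}(n)}).
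\end{equation}
Let $\Delta^r:X\to X^r$ be the diagonal embedding. Both for constructible functions and for homology classes, with $\alpha$ on $X^l$ and $\beta$ on $X^m$, put
$$
\Av_n=\frac1{|G_n|}\sum_{w\in G_n}w_*,\qquad
\alpha\odot\beta=\Av_{l+m}(\alpha\times\beta),\qquad
D^r=\Av_r\circ\Delta^r_*.
$$
On invariant elements, $\odot$ and $D^r$ are the operations of \cite[\S\S 4.2, 4.3]{O2}.

Since $G_l\times G_m\subset G_{l+m}$, averaging $\alpha$ or $\beta$ beforehand does not change $\Av_{l+m}(\alpha\times\beta)$. Hence $\odot$ is associative, and for $n=r_1+\dots+r_k$ we have
\begin{equation}\label{product}
D^{r_1}(\alpha_1)\odot\cdots\odot D^{r_k}(\alpha_k)
=\Av_n(\Delta^{r_1}_*\alpha_1\times\cdots\times\Delta^{r_k}_*\alpha_k).
\end{equation}
We obtain $\Q$-algebras of formal power series
$$
\prod_{n\ge0}\F(X^n)^{G_n}z^n,\qquad \prod_{n\ge0}H_*(X^n)^{G_n}z^n,
$$
where $X^0=pt$ and $G_0=\{e\}$. In either algebra, $\exp(u)=\sum_{k\ge0}u^{\odot k}/k!$ for a series $u$ without constant term.

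\subsection{Generating functions}
As in \cite{O2}, the theorems come from an identity of constructible functions. We prove it in \S 4.

\begin{prop}\label{functions}
Under the hypotheses of Theorem \ref{DWG}, each $\Hom(A,G_n)$ is finite, and
$$
\sum_{n=0}^\infty\one^{(A)}_{X^n/G_n}z^n
=\exp\Bigl(\sum_{B\in\Omega_A}\frac{(zD)^{|A:B|}}{|A:B|}\,\one^{(B)}_{X/G}\Bigr).
$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{DW} and \ref{DWG}]
By (i) and (ii), $C_*$ commutes with $w_*$, $\Delta^r_*$ and $\times$. It therefore commutes with $\odot$, $D^r$ and $\exp$. Applying it to each coefficient in Proposition \ref{functions} and using (iii), we get Theorem \ref{DWG}. For $G=\{e\}$ we have $\one^{(B)}_{X/G}=\one_X$, which gives Theorem \ref{DW}.
\end{proof}

\begin{exam}
Take $G=\{e\}$ and $A=\Z$, so that $j_r(A)=1$ for all $r$. The canonical function on $X^n$ has the value $|\Stab(x)|/n!$ at $x$, so its pushforward to $S^nX$ is $\one_{S^nX}$. Theorem \ref{DW}, pushed forward to the symmetric products, reads
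$$
\sum_{n=0}^\infty C_*(\one_{S^nX})z^n=\exp\Bigl(\sum_{r=1}^\infty\frac{z^r}{r}D^rC_*(\one_X)\Bigr).
$$
For projective $X$, taking degrees gives (\ref{Macdonald}).
\end{exam}

\section{Wreath products}

Put $\Gamma=A\times G$, and regard $A$ and $G$ as subgroups of it. Let $\Gamma$ act on $X$ through $G$, so that $A$ acts trivially. A {\it basis} of a free $G$-set is a list of points, one from each $G$-orbit. A $G$-map from such a set is determined by its values on a basis, and these values are arbitrary.

\subsection{Action of wreath products}
Fix $n\ge1$. Let $E=G\times\{1,\dots,n\}$ be the free left $G$-set with basis $e_j=(e,j)$. A $G$-automorphism $w$ of $E$ is given by $w^{-1}(e_j)=g_je_{\sigma^{-1}(j)}$ for a unique $(g_1,\dots,g_n,\sigma)$, and a $G$-map $f:E\to X$ is given by $(f(e_1),\dots,f(e_n))$. This identifies
$$
G_n=\Aut_G(E),\qquad X^n=\Map_G(E,X),
$$
and the action (\ref{action}) becomes $f\mapsto f\circ w^{-1}$.

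A representation $\rho:A\to G_n$ is thus the same as an extension of the $G$-action on $E$ to a $\Gamma$-action. Call the resulting $\Gamma$-set $E_\rho$. A $G$-map $f$ is fixed by $\rho(A)$ exactly when it is constant on $A$-orbits, that is, when it is a $\Gamma$-map. So
\begin{equation}\label{fixed}
(X^n)^{\rho(A)}=\Map_\Gamma(E_\rho,X).
\end{equation}

\subsection{Stabilizers}\label{stabilizers}
Let $\K$ be the set of subgroups $K\subset\Gamma$ of finite index with $K\cap G=\{e\}$. It contains the stabilizer of every point of $E_\rho$, because $E$ is finite and $G$-free. A subgroup meets $G$ trivially exactly when it projects injectively to $A$. Hence the members of $\K$ are the graphs
$$
K=\{(b,\nu(b)):b\in B\},\qquad B\in\Omega_A,\quad \nu\in\Hom(B,G),
$$
and $K$ determines $(B,\nu)$. Put $r=r(K)=|A:B|$, and choose representatives $a_1,\dots,a_r$ of $A/B$. We note two facts.

\begin{enumerate}
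\item[(a)] {\it $\Gamma/K$ is a free $G$-set with basis $a_1K,\dots,a_rK$. In particular, $|\Gamma:K|=r|G|$.} Indeed, each element of $\Gamma$ is uniquely a product $(a_j,g)(b,\nu(b))$.
\item[(b)] {\it Evaluation on this basis identifies $\Map_\Gamma(\Gamma/K,X)$ with $\Delta^r(X^K)$.} Indeed, the $\Gamma$-maps are the maps $\gamma K\mapsto\gamma x$ with $x\in X^K$, and $a_jx=x$ for all $j$.
\end{enumerate}

Since $X^K=X^{\nu(B)}$ and $|\Gamma:K|=|A:B|\,|G|$, the exponent in Proposition \ref{functions} equals
\begin{equation}\label{exponent}
u=\sum_{K\in\K}\frac{z^{r(K)}}{|\Gamma:K|}\,D^{r(K)}(\one_{X^K}).
\end{equation}
The hypotheses of Theorem \ref{DWG} say that only finitely many $K$ have a given value of $r(K)$.

\subsection{Canonical functions}

\begin{proof}[Proof of Proposition \ref{functions}]
Both constant terms are $1$, so we compare the coefficients of $z^n$ for $n\ge1$. A {\it marking} of $\rho\in\Hom(A,G_n)$ is an ordered list $(p_1,\dots,p_k)$ of points of $E_\rho$, one from each $\Gamma$-orbit. There is a bijection
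\begin{equation}\label{bijection}
(\rho;\,p_1,\dots,p_k)\ \longleftrightarrow\ (K_1,\dots,K_k;\,\phi).
\end{equation}
On the left are the marked representations. On the right, the $K_i\in\K$ satisfy $\sum r(K_i)=n$, and $\phi:\coprod_{i=1}^k\Gamma/K_i\to E$ is any isomorphism of $G$-sets. From left to right, put $K_i=\Stab_\Gamma(p_i)$ and $\phi(\gamma K_i)=\gamma p_i$. From right to left, transport the $\Gamma$-action to $E$ along $\phi$, and let $p_i$ be the image of the trivial coset in $\Gamma/K_i$. These constructions are inverse to each other. There are finitely many data on the right, so $\Hom(A,G_n)$ is finite.

Fix a sequence $\mathbf K=(K_1,\dots,K_k)$ as on the right, and put $r_i=r(K_i)$. Let $\phi_0$ be the $G$-isomorphism that sends the bases in (a), listed one after another, to $e_1,\dots,e_n$. By (\ref{fixed}) and (b), the corresponding representation $\rho_0$ has the fixed locus
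$$
Z_{\mathbf K}=\Delta^{r_1}(X^{K_1})\times\cdots\times\Delta^{r_k}(X^{K_k}).
$$
Every $\phi$ equals $w\phi_0$ for a unique $w\in G_n$. Its representation is $w\rho_0w^{-1}$, whose fixed locus is $wZ_{\mathbf K}$.

Now give each marked representation the weight
$$
\frac{\one_{(X^n)^{\rho(A)}}}{k!\,|\Gamma p_1|\cdots|\Gamma p_k|}.
$$
The denominator is the number of markings of $\rho$, and $|\Gamma p_i|=|\Gamma:K_i|$. Adding the weights on each side of (\ref{bijection}), we find
\begin{equation}\label{count}
\sum_{\rho\in\Hom(A,G_n)}\one_{(X^n)^{\rho(A)}}
=\sum_{\mathbf K}\frac{1}{k!\,|\Gamma:K_1|\cdots|\Gamma:K_k|}\sum_{w\in G_n}\one_{wZ_{\mathbf K}}.
\end{equation}
Divide by $|G_n|$. The inner sum becomes $\Av_n(\one_{Z_{\mathbf K}})$, so (\ref{product}) gives
$$
\one^{(A)}_{X^n/G_n}
=\sum_{k\ge1}\frac1{k!}\sum_{\substack{K_1,\dots,K_k\in\K\\ r_1+\cdots+r_k=n}}
\frac{D^{r_1}(\one_{X^{K_1}})}{|\Gamma:K_1|}\odot\cdots\odot\frac{D^{r_k}(\one_{X^{K_k}})}{|\Gamma:K_k|}.
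$$
By (\ref{exponent}), this is the coefficient of $z^n$ in $\sum_k u^{\odot k}/k!=\exp(u)$.
\end{proof}

\begin{rem}
The proof also covers the algebraic setting of \cite{O2}, where $X$ is quasi-projective over a field of characteristic $0$ with a linearized action, $H_*$ is the rational Chow group, and $C_*$ is Kennedy's transformation \cite{Ken}. Properties (i)--(iii) hold there as well. For (ii), resolution of singularities and (i) reduce the claim to $\one_M\times\one_N$ with $M$ and $N$ smooth, where it is the Whitney formula. The descriptions of fixed loci in this section are then read on geometric points, and (\ref{count}) is unchanged.
\end{rem}

\end{document}
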